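\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\s}[2]{{#1}^{0}_{\textnormal{#2}}}
\newcommand{\per}{{\textnormal{per}}}
\newcommand{\aper}{{\textnormal{aper}}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Per}{Per}
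\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cspa}{\overline{span}}

\begin{document}
\title[Ideals without uniqueness theorems]
{Ideals of topological graph $C^*$-algebras\\ without uniqueness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Katsura's theorem that the gauge-invariant ideals
of the $C^*$-algebra of an arbitrary topological graph
are classified by admissible pairs.
It rests on one test for membership in an ideal
and one representation on a set of paths.
It uses no uniqueness theorem, Fock module, groupoid
or auxiliary universal $C^*$-algebra.
As an application, we derive Katsura's list of prime ideals
from the same two tools.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The $C^*$-algebras $\cO(E)$ of topological graphs $E$,
introduced by Katsura in \cite{Ka1},
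include graph algebras and crossed products by homeomorphisms.
Their ideal theory is developed in \cite{Ka3}.
Its central result, \cite[Theorem~3.19]{Ka3},
matches the gauge-invariant ideals of $\cO(E)$
with certain pairs $\rho=(X^0,Z)$ of closed sets of vertices,
called admissible pairs.
The original proof and most later ones identify the quotient by such an ideal
with another universal $C^*$-algebra,
by means of a gauge-invariant uniqueness theorem.
We prove the result in full generality by a shorter route,
which never identifies the quotient.
From the theory of topological graphs
we assume only the construction of $\cO(E)$.

Section~\ref{SecPre} reviews that construction.
In Section~\ref{SecAdm}, we prove a test for membership in an arbitrary ideal
(Lemma~\ref{test}), and read off from it
that the pair attached to an ideal is admissible.
In Section~\ref{SecGII}, the same test shows that a gauge-invariant ideal
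is determined by its pair, and supplies its generators.
A representation on paths shows that every admissible pair occurs.
This finishes the proof of the main theorem (Theorem~\ref{main}).
The last two sections are applications and are not needed for it.
In Section~\ref{SecPer}, we show that an ideal which is not gauge-invariant
forces periodic paths.
In Section~\ref{SecPrime}, we deduce the description of prime ideals
given in \cite[Theorems~11.14 and~12.1]{Ka3} (Theorem~\ref{prime}).

Several ideas below are borrowed.
Induction along the cores $\F^n$ goes back to Katsura \cite{Ka1,Ka4}.
The closest earlier arguments are
Kakariadis's short proof of the gauge-invariant uniqueness theorem \cite{Kak},
from which we take the use of an approximate unit of the compact operators,
and the last part of the proof of \cite[Lemma~3.1]{MS},
where Mukohara and Suzuki compare two ideals by a similar induction.
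Our representations are direct sums of those
which \cite[Section~12]{Ka3} uses to produce primitive ideals,
and the compressions in Section~\ref{SecPer} are of the kind used
in proofs of the Cuntz-Krieger uniqueness theorem \cite[Section~5]{Ka1}.
Our contribution is to isolate a test that holds for every ideal,
and to show that, with these representations,
it replaces the rest of the machinery.
Remark~\ref{others} compares the outcome with the known proofs.

\section{Preliminaries}\label{SecPre}

Locally compact spaces are Hausdorff, and no countability is assumed.
Ideals are closed and two-sided.
We often use that the sum of an ideal and a $C^*$-subalgebra is closed.
The constructions in this section are from \cite[Sections~1 and~2]{Ka1}.

Throughout, $E=(E^0,E^1,d,r)$ is a \emph{topological graph}:
$E^0$ and $E^1$ are locally compact spaces,
$d\colon E^1\to E^0$ is a local homeomorphism,
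and $r\colon E^1\to E^0$ is continuous.
Let $\s{E}{inf}$ be the closed set of vertices
having no neighborhood $V$ with $r^{-1}(V)$ compact, and put
\[
\s{E}{sce}=E^0\setminus\overline{r(E^1)},\qquad
\s{E}{sg}=\s{E}{inf}\cup\overline{\s{E}{sce}},\qquad
\s{E}{rg}=E^0\setminus\s{E}{sg}.
\]

\begin{lemma}\label{top}
A function $f\in C_0(E^0)$ vanishes on $\s{E}{inf}$
if and only if $f\circ r\in C_0(E^1)$.
Moreover $\s{E}{rg}\subset r(E^1)$.
\end{lemma}

\begin{proof}
If $f$ vanishes on $\s{E}{inf}$, each compact set $\{|f|\geq\e\}$
is covered by finitely many sets with compact preimage,
so $f\circ r\in C_0(E^1)$.
If $f\circ r\in C_0(E^1)$ and $f(v)\neq0$,
then $\{|f|\geq|f(v)|/2\}$ is a neighborhood of $v$ with compact preimage.
Finally, if $v\in\s{E}{rg}$ and $V$ is such a neighborhood,
then $v$ is in the closure of the compact set $V\cap r(E^1)=r(r^{-1}(V))$.
\end{proof}

The Hilbert $C_0(E^0)$-module $C_d(E^1)$ consists of
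continuous functions on $E^1$ and contains $C_c(E^1)$ densely.
Its operations are
\[
\ip{\xi}{\eta}(v)=\sum_{d(e)=v}\overline{\xi(e)}\eta(e),\qquad
\xi f=\xi\cdot(f\circ d).
\]
Let $\pi(F)$ be multiplication by a bounded continuous function $F$ on $E^1$,
and let $\pi_r(f)=\pi(f\circ r)$.
Write $\cK$ for the closed span of the operators
$\theta_{\xi,\eta}=\xi\ip{\eta}{\cdot\,}$.
Then
\begin{equation}\label{diag}
\pi(\xi\overline{\eta})=\theta_{\xi,\eta}\quad
\text{if $d$ is injective on $\supp\xi\cup\supp\eta$.}
\end{equation}
By a partition of unity, every element of $C_c(E^1)$
is a sum of such products $\xi\overline\eta$.
Hence $\pi(C_0(E^1))\subset\cK$.
A \emph{bump at} $e\in E^1$ is a function $\zeta\in C_c(E^1)$
with $0\leq\zeta\leq1$ and $\zeta(e)=1$ on whose support $d$ is injective.
It has norm one in $C_d(E^1)$, and its support can be taken arbitrarily small.

A \emph{Toeplitz $E$-pair} consists of a $*$-homomorphism $T^0$ on $C_0(E^0)$
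and a linear map $T^1$ on $C_d(E^1)$, with values in one $C^*$-algebra,
such that
\[
T^1(\xi)^*T^1(\eta)=T^0(\ip{\xi}{\eta}),\qquad
T^0(f)T^1(\xi)=T^1(\pi_r(f)\xi).
\]
It satisfies $T^1(\xi)T^0(f)=T^1(\xi f)$,
and it induces a $*$-homomorphism $\varPhi$ on $\cK$ with
$\varPhi(\theta_{\xi,\eta})=T^1(\xi)T^1(\eta)^*$ and
$\varPhi(k)T^1(\xi)=T^1(k\xi)$.
It is a \emph{Cuntz-Krieger $E$-pair} if
$T^0(f)=\varPhi(\pi_r(f))$ for $f\in C_0(\s{E}{rg})$.
The universal Cuntz-Krieger $E$-pair $(t^0,t^1)$ generates $\cO(E)$,
and its map $\varPhi$ is denoted by $\varphi$.
The \emph{gauge action} $\beta$ of $\T$ is given by
$\beta_z(t^0(f))=t^0(f)$ and $\beta_z(t^1(\xi))=zt^1(\xi)$.

A \emph{word} of length $n\geq0$ is a product $t^1(\xi_1)\cdots t^1(\xi_n)$;
the empty word is the unit $1$ of the unitization.
A \emph{monomial} of type $(n,m)$ and degree $n-m$
is an element $s_1t^0(f)s_2^*$,
where $s_1,s_2$ are words of lengths $n,m$.
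By the relations above, a product of monomials is a monomial, degrees add,
and the monomials span a dense subspace of $\cO(E)$.

Put $\G^0=t^0(C_0(E^0))$ and $\G^1=\varphi(\cK)$.
Then $\G^1$ is an ideal of the $C^*$-algebra $\F^1=\G^0+\G^1$,
which $\beta$ fixes pointwise.
We fix an approximate unit $(h_i)$ of $\G^1$ with $0\leq h_i\leq1$.
Since $t^1(\xi)t^1(\xi)^*\in\G^1$,
we have $h_it^1(\xi)\to t^1(\xi)$ for every $\xi$.

\section{Admissible pairs}\label{SecAdm}

For a closed set $X^0\subset E^0$, put $X^1=d^{-1}(X^0)$.
If $r(X^1)\subset X^0$, then $d$ and $r$ restrict to
a topological graph $X$ with vertices $X^0$ and edges $X^1$,
so that $\s{X}{sg}$, $\s{X}{rg}$ and so on are defined.

\begin{definition}
A closed set $X^0\subset E^0$ is \emph{invariant} if
$X^0\cap\s{E}{rg}\subset r(X^1)\subset X^0$.
A pair $\rho=(X^0,Z)$ of closed sets is \emph{admissible}
if $X^0$ is invariant and $\s{X}{sg}\subset Z\subset\s{E}{sg}\cap X^0$.
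Pairs are ordered by inclusion in both entries.
\end{definition}

\begin{definition}
The pair $\rho_I=(X^0_I,Z_I)$ of an ideal $I$ of $\cO(E)$
consists of the closed sets such that, for $f\in C_0(E^0)$,
\[
t^0(f)\in I\iff f|_{X_I^0}=0,\qquad
t^0(f)\in I+\G^1\iff f|_{Z_I}=0.
\]
\end{definition}

These sets exist because both left-hand conditions define ideals of $C_0(E^0)$.
The pair $\rho_I$ depends only on $I\cap\F^1$,
and $I\subset J$ implies $\rho_I\supset\rho_J$.
The next lemma is the membership test.

\begin{lemma}\label{test}
Let $I$ be an ideal of $\cO(E)$, and let $x=t^0(f)+y$,
where $y\in\cO(E)$ satisfies $yh_i\to y$.
Then $x\in I$ if and only if $f|_{Z_I}=0$
and $xt^1(\xi)\in I$ for all $\xi\in C_d(E^1)$.
\end{lemma}

\begin{proof}
In either direction we know that $xt^1(\xi)\in I$ for all $\xi$,
and hence that $xh_i\in I$.
If $x\in I$, then $y=\lim\,(xh_i-t^0(f)h_i)$ lies in the closed set $I+\G^1$,
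and so does $t^0(f)=x-y$.
Conversely, if $t^0(f)=b+c$ with $b\in I$ and $c\in\G^1$,
then $x-b=c+y=\lim\,(x-b)h_i\in I$.
\end{proof}

\begin{corollary}\label{F1}
For $f\in C_0(E^0)$ and $k\in\cK$, we have $t^0(f)+\varphi(k)\in I$
if and only if $f$ vanishes on $Z_I$
and $(\pi_r(f)+k)\xi$ vanishes on $X_I^1$ for all $\xi\in C_d(E^1)$.
\end{corollary}

\begin{proof}
We have $(t^0(f)+\varphi(k))t^1(\xi)=t^1(\eta)$ with $\eta=(\pi_r(f)+k)\xi$.
This lies in $I$ exactly when $t^0(\ip{\eta}{\eta})$ does,
that is, when $\eta|_{X_I^1}=0$.
\end{proof}

\begin{proposition}\label{adm}
The pair $\rho_I$ is admissible for every ideal $I$ of $\cO(E)$.
\end{proposition}

\begin{proof}
Write $\rho_I=(X^0,Z)$.
Corollary~\ref{F1} with $k=0$ says that
\[
X^0=Z\cup\overline{r(X^1)}.
\]
Thus $r(X^1)\subset X^0$ and $\overline{\s{X}{sce}}\subset Z\subset X^0$.
Since $t^0(C_0(\s{E}{rg}))\subset\G^1$, we also have $Z\subset\s{E}{sg}$.

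To see that $\s{X}{inf}\subset Z$,
we use the estimate from the proof of \cite[Proposition~2.8]{Ka3}.
Let $f|_Z=0$, and choose $k\in\cK$ with $t^0(f)-\varphi(k)\in I$.
Given $\e>0$, take a finite sum $k'=\sum_j\theta_{\xi_j,\eta_j}$
with $\|k-k'\|<\e$ and with all $\eta_j$ supported in a compact set $C$.
For $e\in X^1\setminus C$, take a bump $\zeta$ at $e$ vanishing on $C$.
Then $k'\zeta=0$, so Corollary~\ref{F1} gives $|f(r(e))|=|(k\zeta)(e)|<\e$.
Hence $f\circ r$ vanishes at infinity on $X^1$,
and $f$ vanishes on $\s{X}{inf}$ by Lemma~\ref{top}.

Therefore $\s{X}{sg}\subset Z\subset\s{E}{sg}\cap X^0$.
This and Lemma~\ref{top} give
$X^0\cap\s{E}{rg}\subset\s{X}{rg}\subset r(X^1)$.
\end{proof}

\section{Gauge-invariant ideals}\label{SecGII}

We first show that a gauge-invariant ideal is determined by its pair.

\begin{proposition}\label{compare}
Let $I,J$ be ideals of $\cO(E)$ with $\rho_I\supset\rho_J$.
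If $I$ is gauge-invariant, then $I\subset J$.
\end{proposition}

\begin{proof}
Put $\F^0=\G^0$ and
\[
\F^{n+1}=\G^0+
\cspa\{t^1(\xi)\,b\,t^1(\eta)^*\mid b\in\F^n,\ \xi,\eta\in C_d(E^1)\}.
\]
Inductively, the closed span is a $C^*$-algebra
stable under multiplication by $\G^0$,
so the $\F^n$ form an increasing sequence of $C^*$-algebras.
They satisfy $t^1(\xi)^*\F^{n+1}t^1(\xi)\subset\F^n$.

We claim that $I\cap\F^n\subset J$.
For $n=0$ this is the assumption $X_I^0\supset X_J^0$.
Assume it for $n$, and let $x=t^0(f)+y\in I\cap\F^{n+1}$
with $y$ in the closed span above, so that $yh_i\to y$.
By Lemma~\ref{test} for $I$, the function $f$ vanishes on $Z_I\supset Z_J$.
For each $\xi$ we have $t^1(\xi)^*x^*x\,t^1(\xi)\in I\cap\F^n\subset J$,
so $xt^1(\xi)\in J$.
By Lemma~\ref{test} for $J$, we get $x\in J$.

Let $\F$ be the closure of $\bigcup_n\F^n$.
As for any increasing union of $C^*$-algebras,
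$I\cap\F$ is the closure of $\bigcup_n(I\cap\F^n)$, so it lies in $J$.
Now let $x\in I$ be positive.
Since $\F$ contains the monomials of degree zero,
$\int_\T\beta_z(x)\,dz\in I\cap\F\subset J$.
If $\omega$ is a state vanishing on $J$,
the continuous function $\omega(\beta_z(x))\geq0$ has integral zero,
so $\omega(x)=0$.
Hence $x\in J$.
\end{proof}

\begin{definition}[{\cite[Definitions~3.1 and~3.3]{Ka3}}]
Let $\rho=(X^0,Z)$ be admissible.
Let $J_\rho$ be the set of elements $t^0(f)+\varphi(k)$ such that
$f|_Z=0$ and $((\pi_r(f)+k)\xi)|_{X^1}=0$ for all $\xi$. Put
\[
I_\rho=\cspa\{s_1as_2^*\mid a\in J_\rho,\ \text{$s_1,s_2$ are words}\}.
\]
\end{definition}

In \cite{Ka3}, elements of $\G^0$ stand in place of the empty word.
This gives the same space, because $\G^0$ multiplies $J_\rho$ into itself
and contains an approximate unit of $\cO(E)$.

\begin{lemma}\label{gen}
For every ideal $I$, the space $I_{\rho_I}$ is a gauge-invariant ideal
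which is contained in $I$ and has the same pair as $I$.
\end{lemma}

\begin{proof}
Corollary~\ref{F1} says that $J_{\rho_I}=I\cap\F^1$.
So $S=I_{\rho_I}$ is a closed, self-adjoint, gauge-invariant subspace
with $I\cap\F^1\subset S\subset I$.
It remains to see that $S$ is a left ideal.
Left multiplication by $t^0(f)$, $t^1(\xi)$ or $t^1(\xi)^*$
visibly keeps $s_1as_2^*$ in $S$, except in the case $t^1(\xi)^*as_2^*$.
There $b=t^1(\xi)^*a$ has the form $t^1(\eta)^*$,
and $bb^*\in I\cap\G^0$.
Hence $bs_2^*=\lim_n(bb^*)^{1/n}t^1(\eta)^*s_2^*\in S$.
\end{proof}

Next we realize every admissible pair.
A \emph{path} is a vertex $v$, with length zero and $r(v)=d(v)=v$,
or a finite or infinite sequence $\lambda=(e_1,e_2,\ldots)$ of edges
with $d(e_j)=r(e_{j+1})$.
The range of such a sequence is $r(\lambda)=r(e_1)$;
if it is finite, its domain $d(\lambda)$ is that of its last edge.
Every path of positive length is uniquely a concatenation $e\lambda$
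with $e\in E^1$ and $d(e)=r(\lambda)$.

Let $\Omega$ be the set of all infinite paths
and all finite paths with domain in $\s{E}{sg}$.
It carries no topology.
Call $\Lambda\subset\Omega$ \emph{stable} if
$e\lambda\in\Lambda\Leftrightarrow\lambda\in\Lambda$
whenever $d(e)=r(\lambda)$.
For a stable set $\Lambda$, define operators on $\ell^2(\Lambda)$ by
\[
T^0(f)\delta_\lambda=f(r(\lambda))\delta_\lambda,\qquad
T^1(\xi)\delta_\lambda=\sum_{d(e)=r(\lambda)}\xi(e)\delta_{e\lambda}.
\]
The inner product of $T^1(\xi)\delta_\lambda$ and $T^1(\eta)\delta_{\lambda'}$
is $\ip{\xi}{\eta}(r(\lambda))$ if $\lambda=\lambda'$, and zero otherwise.
Hence $T^1(\xi)$ is bounded and $(T^0,T^1)$ is a Toeplitz $E$-pair.

\begin{lemma}\label{rep}
The pair $(T^0,T^1)$ defines a representation $\psi_\Lambda$ of $\cO(E)$.
The pair $\rho(\Lambda)=(X^0,Z)$ of its kernel is given by
\[
X^0=\overline{r(\Lambda)},\qquad
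Z=\overline{\Lambda\cap E^0}\cup\s{X}{sg}.
\]
\end{lemma}

\begin{proof}
We have $T^1(\eta)^*\delta_{e\lambda}=\overline{\eta(e)}\delta_\lambda$,
and $T^1(\eta)^*\delta_v=0$ for $v\in\Lambda\cap E^0$.
So $\varPhi(\cK)\delta_v=0$, and \eqref{diag} gives
$\varPhi(\pi(F))\delta_{e\lambda}=F(e)\delta_{e\lambda}$ for $F\in C_0(E^1)$.
Consequently
\begin{equation}\label{cov}
T^0(f)=\varPhi(\pi(F))\quad
\text{if $f|_{\Lambda\cap E^0}=0$ and $F=f\circ r$ on $d^{-1}(r(\Lambda))$.}
\end{equation}
For $f\in C_0(\s{E}{rg})$ we may take $F=f\circ r$ by Lemma~\ref{top}.
Thus $(T^0,T^1)$ is a Cuntz-Krieger $E$-pair, and $\psi_\Lambda$ exists.

The formula for $X^0$ is clear.
The set $Z$ contains $\s{X}{sg}$ by Proposition~\ref{adm},
and contains each $v\in\Lambda\cap E^0$ because $\varPhi(\cK)\delta_v=0$.
Conversely, let $f$ vanish on both of these sets.
By Lemma~\ref{top}, $(f\circ r)|_{X^1}$ lies in $C_0(X^1)$,
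so it extends to some $F\in C_0(E^1)$.
By \eqref{cov}, $t^0(f)\in\ker\psi_\Lambda+\G^1$, that is, $f|_Z=0$.
\end{proof}

For an admissible pair $\rho=(X^0,Z)$,
let $\Lambda_\rho$ consist of the infinite paths with all vertices in $X^0$
and the finite paths with domain in $Z$.

\begin{proposition}\label{exist}
The set $\Lambda_\rho$ is stable, $r(\Lambda_\rho)=X^0$,
and $\rho(\Lambda_\rho)=\rho$.
\end{proposition}

\begin{proof}
Since $Z\subset\s{E}{sg}\cap X^0$ and $r(X^1)\subset X^0$,
the set $\Lambda_\rho$ is a stable subset of $\Omega$
with $r(\Lambda_\rho)\subset X^0$.
By Lemma~\ref{top}, $X^0\setminus Z\subset\s{X}{rg}\subset r(X^1)$.
So from any $v\in X^0$ we can follow edges of $X^1$ backwards,
either until we reach $Z$ or forever.
This gives a path in $\Lambda_\rho$ with range $v$.
As $\Lambda_\rho\cap E^0=Z\supset\s{X}{sg}$,
Lemma~\ref{rep} yields $\rho(\Lambda_\rho)=\rho$.
\end{proof}

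\begin{theorem}[{\cite[Theorem~3.19]{Ka3}}]\label{main}
For every topological graph $E$,
the maps $I\mapsto\rho_I$ and $\rho\mapsto I_\rho$
are mutually inverse, inclusion-reversing bijections between
the gauge-invariant ideals of $\cO(E)$ and the admissible pairs of $E$.
\end{theorem}

\begin{proof}
By Propositions~\ref{adm} and~\ref{exist},
the admissible pairs are exactly the pairs of ideals.
So by Lemma~\ref{gen}, for each admissible $\rho$
the space $I_\rho$ is a gauge-invariant ideal with pair $\rho$.
By Proposition~\ref{compare}, gauge-invariant ideals $I,J$
satisfy $I\subset J$ if and only if $\rho_I\supset\rho_J$.
\end{proof}

\begin{corollary}\label{core}
We have $I_{\rho_I}=\bigcap_{z\in\T}\beta_z(I)$ for every ideal $I$.
\end{corollary}

\begin{proof}
The right-hand side is gauge-invariant and meets $\F^1$ in $I\cap\F^1$.
\end{proof}

\begin{remark}\label{others}
The proof in \cite{Ka3} builds a new graph $E_\rho$ by doubling part of $X$,
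constructs a Cuntz-Krieger $E_\rho$-pair in $\cO(E)/I$
by \cite[Section~3]{Ka2},
and applies the gauge-invariant uniqueness theorem.
The equality $\rho_{I_\rho}=\rho$ takes a separate series of lemmas.
The theorem is extended to topological quivers in \cite{MT}
and to $C^*$-correspondences in \cite{Ka5}.

The simplest earlier route known to us is Frei's \cite{Fr},
which builds on \cite{Kak}.
One passes to a quotient correspondence,
applies the uniqueness theorem for relative Cuntz-Pimsner algebras,
and shows that each of these algebras has the prescribed kernel and covariance;
in \cite{Kak} this is done with a quotient of the Fock representation.
One must then translate the resulting pairs of ideals into subsets of $E^0$.
Of these steps we retain only the induction inside the uniqueness theorem,
and the translation.
The quotient correspondence and the relative algebras disappear
because Lemma~\ref{test} needs no injectivity.
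The analysis of the Fock module is replaced by following edges backwards.

The proof in \cite[Section~3]{Ka6} concerns partial local homeomorphisms.
It quotes the uniqueness theorem,
and reaches $\cO(E)$ through the boundary path model (see \cite{Ye}).
The approach of \cite{MS} uses a stable crossed product decomposition
and assumes a faithful, full, countably generated correspondence,
which excludes, for example, graphs with sources.

Here the uniqueness theorem is a consequence.
The largest admissible pair $(E^0,\s{E}{sg})$
is the only one with first entry $E^0$.
So $t^0$ is injective,
and a gauge-invariant ideal $I$ with $I\cap\G^0=0$ is zero.
\end{remark}

\section{Ideals and periodic points}\label{SecPer}

For an ideal $I$, let $\tilde I$ be the closure of $\sum_{z\in\T}\beta_z(I)$,
the smallest gauge-invariant ideal containing $I$.
Let $\sigma$ be the shift $\sigma(e\lambda)=\lambda$.

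\begin{lemma}\label{hull}
Let $\rho=\rho_I=(X^0,Z)$. Then $Z_{\tilde I}=Z$.
For each $v\in X^0\setminus X^0_{\tilde I}$,
there are an open set $U\ni v$ and an integer $N\geq1$ such that
every $\lambda\in\Lambda_\rho$ with $r(\lambda)\in U$
is infinite and satisfies $\sigma^{N+N!}\lambda=\sigma^N\lambda$.
\end{lemma}

\begin{proof}
Let $D$ be the span of the monomials of non-zero degree.
Since $\beta_z(x)-x\in\overline D$ for all $x$,
we have $\tilde I\subset\overline{I+D}$.
For $y\in D$ we have $(1-h_i)y(1-h_i)\to0$,
while for $a\in\F^1$ we have $(1-h_i)a(1-h_i)\in a+\G^1$. Hence
\begin{equation}\label{dist}
\dist(a,I+\G^1)\leq\dist(a+y,I).
\end{equation}
It follows that $\tilde I\cap\F^1\subset I+\G^1$, so $Z_{\tilde I}=Z$.
Note also that, as injective $*$-homomorphisms are isometric,
\[
\dist(t^0(g),I)=\|g|_{X^0}\|,\qquad \dist(t^0(g),I+\G^1)=\|g|_Z\|.
\]

Choose $f$ with $t^0(f)\in\tilde I$ and $f(v)=2$,
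and then $y\in D$ with $\dist(t^0(f)+y,I)<1$.
Put $U=\{|f|>1\}$, and take $N\geq1$ such that $y$ is a sum of monomials
of types $(n,m)$ with $n\neq m$ and $n,m\leq N$.
Let $\lambda=(e_1,e_2,\ldots)\in\Lambda_\rho$ have range in $U$.
For $k$ not exceeding its length,
choose bumps $\zeta_1,\ldots,\zeta_k$ at $e_1,\ldots,e_k$,
with disjoint supports whenever the edges differ.
The word $c=t^1(\zeta_1)\cdots t^1(\zeta_k)$ is a contraction,
$c^*yc\in D$, and $c^*t^0(f)c=t^0(g)$ for some $g$ with
\begin{equation}\label{compress}
|g(r(\sigma^k\lambda))|=|f(r(\lambda))|>1,\qquad
\dist(t^0(g)+c^*yc,I)<1.
\end{equation}

If $\lambda$ is finite, let $k$ be its length.
Then $r(\sigma^k\lambda)\in Z$, and \eqref{compress} contradicts \eqref{dist}.
So $\lambda$ is infinite.
Suppose that $\lambda,\sigma\lambda,\ldots,\sigma^N\lambda$ are distinct.
Take $k$ so large that for all distinct $n,m\leq N$
there is $j$ with $1\leq j\leq k-N$ and $e_{n+j}\neq e_{m+j}$.
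Compressing a monomial of type $(n,m)$ by $c$ gives
\[
t^1(\zeta_k)^*\cdots t^1(\zeta_{n+1})^*\,a\,
t^1(\zeta_{m+1})\cdots t^1(\zeta_k)\qquad\text{with $a\in\G^0$.}
\]
Multiplying out from the middle, we reach a factor in
$t^1(\zeta_{n+j})^*\G^0t^1(\zeta_{m+j})=0$.
So $c^*yc=0$, and \eqref{compress} contradicts $r(\sigma^k\lambda)\in X^0$.
Hence $\sigma^n\lambda=\sigma^m\lambda$ for some $m<n\leq N$,
which implies the assertion.
\end{proof}

Let $\Orb^+(v)$ be the set of ranges of finite paths with domain $v$.
The following notions are from \cite{Ka3}.

\begin{definition}\label{defper}
A non-empty closed invariant set $X^0$ is a \emph{maximal head} if,
whenever two open sets meet $X^0$,
there is $v_0\in X^0$ such that $\Orb^+(v_0)$ meets both.
A vertex $v$ belongs to $\Per_n(E)$, where $n\geq1$, if
\begin{enumerate}
\item there is a path $l=(l_1,\ldots,l_n)$ with $r(l)=d(l)=v$
whose vertices $r(l_1),\ldots,r(l_n)$ are distinct,
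\item each $l_k$ is the only edge with range $r(l_k)$
and domain in $\Orb^+(v)$,
\item $v$ is isolated in $\Orb^+(v)$.
\end{enumerate}
We put $\Per(E)=\bigcup_n\Per_n(E)$.
\end{definition}

The property of a maximal head extends by induction to finitely many open sets.
Indeed, for open $W$ the set of $v$ with $\Orb^+(v)\cap W\neq\emptyset$ is open,
because $r$ is continuous and $d$ is open.

\begin{lemma}\label{loop}
Let $\rho=\rho_I=(X^0,Z)$, where $X^0$ is a maximal head.
Every $\lambda\in\Lambda_\rho$ with $r(\lambda)\notin X^0_{\tilde I}$
passes through a vertex $v\in\Per(E)$ such that
$v$ is isolated in $X^0$ and $\overline{\Orb^+(v)}=X^0$.
Only one path in $\Lambda_\rho$ has range $v$, and it is infinite.
\end{lemma}

\begin{proof}
Take $U$ and $N$ from Lemma~\ref{hull} for the vertex $r(\lambda)$,
and put $q=N!$.
Let $V\subset X^0$ consist of those vertices
that are domains of paths of length $N$ with range in $U$.
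It is open in $X^0$ and contains $v=r(\sigma^N\lambda)$.
Every path in $\Lambda_\rho$ with range $v'\in V$ is infinite
and fixed by $\sigma^q$,
so it is $\mu^\infty=\mu\mu\cdots$ for a path $\mu$ of length $q$.
If $\lambda'\in\Lambda_\rho$ also has range $v'$,
then $\mu\lambda'$ is fixed by $\sigma^q$, so $\lambda'=\mu^\infty$.
Thus each $v'\in V$ is the range of
exactly one path $\lambda_{v'}\in\Lambda_\rho$.

Let $v_0\in X^0$ and $v'\in\Orb^+(v_0)\cap V$.
By this uniqueness, only one path in $\Lambda_\rho$ has range $v_0$,
and it is a shift of $\lambda_{v'}$.
By periodicity, $v_0\in\Orb^+(v')$,
and $v'$ is one of the at most $q$ vertices of that path.
So each $\Orb^+(v_0)$ has at most $q$ points in $V$.
Since $X^0$ is a maximal head,
$V$ cannot contain $q+1$ disjoint non-empty open subsets.
Hence $V$ is finite, and $v$ is isolated in $X^0$.

If an open set $W$ meets $X^0$, there is now $v_0\in X^0$
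such that $\Orb^+(v_0)$ meets $W$ and contains $v$.
As $v_0\in\Orb^+(v)$, the set $\Orb^+(v)$ meets $W$.
So it is dense in $X^0$.
Finally, each vertex of $\lambda_v$ is the range of
only one path in $\Lambda_\rho$.
Hence a least period of $\lambda_v$
satisfies (i) and (ii) of Definition~\ref{defper}.
\end{proof}

\section{Prime ideals}\label{SecPrime}

Prime ideals are understood to be proper.
For $\lambda\in\Omega$, the smallest stable set containing $\lambda$ is
\[
\Lambda_\lambda=\{\lambda'\in\Omega\mid
\sigma^n\lambda'=\sigma^m\lambda\text{ for some }n,m\}.
\]
We write $\psi_\lambda$ for the corresponding representation.

\begin{lemma}\label{irr}
The representation $\psi_\lambda$ is irreducible.
\end{lemma}

\begin{proof}
Let $c=t^1(\zeta_1)\cdots t^1(\zeta_k)$ with $k\geq1$,
where the $\zeta_j$ are bumps.
Then $\psi_\lambda(cc^*)$ multiplies $\delta_{(e_1,e_2,\ldots)}$
by $\prod_j\zeta_j(e_j)^2$, and kills paths shorter than $k$.
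These diagonal operators and the $T^0(f)$ separate paths.
So an operator in the commutant is diagonal.
Commuting with all $T^1(\xi)$, it has equal entries at $\lambda'$ and $e\lambda'$.
Hence it is a scalar.
\end{proof}

Let $BV(E)$ be the set of $v\in\s{E}{sg}$ such that $v\in\s{X}{rg}$,
where $X^0=\overline{\Orb^+(v)}$.
For such $v$, put $\rho_v=\rho(\Lambda_v)=(X^0,\s{X}{sg}\cup\{v\})$.
For a closed invariant set $X^0$, put $\rho_{X^0}=(X^0,\s{X}{sg})$.
This pair is admissible, because $\s{X}{inf}\subset\s{E}{inf}$
and $\s{X}{sce}\cap\s{E}{rg}=\emptyset$.
Let $\cM_\per(E)$ be the family of sets $\overline{\Orb^+(v)}$
with $v\in\Per(E)$, and $\cM_\aper(E)$ the family of all other maximal heads.
For $v$ in $BV(E)$ or $\Per(E)$, the set $\overline{\Orb^+(v)}$
is the first entry of $\rho(\Lambda_v)$ or $\rho(\Lambda_{l^\infty})$,
respectively. So it is invariant, and is then clearly a maximal head.

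\begin{lemma}\label{pair}
If $P$ is a prime ideal, then either $\rho_P=\rho_v$ with $v\in BV(E)$,
or $\rho_P=\rho_{X^0}$ with $X^0$ a maximal head.
\end{lemma}

\begin{proof}
Write $\rho=\rho_P=(X^0,Z)$. As $P$ is proper, $X^0\neq\emptyset$.
If $\Lambda_\rho$ is the union of stable sets $\Lambda_1$ and $\Lambda_2$,
Corollary~\ref{core} gives
$I_{\rho(\Lambda_1)}\cap I_{\rho(\Lambda_2)}=I_\rho\subset P$.
Hence $\rho(\Lambda_j)=\rho$ for some $j$.

Let $W_1,W_2$ be open sets meeting $X^0$.
Neither of the stable sets
$\{\lambda\in\Lambda_\rho\mid r(\Lambda_\lambda)\cap W_j=\emptyset\}$
has the pair $\rho$, so they do not cover $\Lambda_\rho$.
Thus two paths in $\Lambda_\rho$, with ranges in $W_1$ and $W_2$,
have a common shift.
If $v_0$ is its range, $\Orb^+(v_0)$ meets $W_1$ and $W_2$.
So $X^0$ is a maximal head.

Suppose that there is $v\in Z\setminus\s{X}{sg}$.
For an open set $W\ni v$, let $\Lambda_1$ consist of
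the finite paths with domain in $Z\cap W$,
and put $\Lambda_2=\Lambda_\rho\setminus\Lambda_1$.
By Lemma~\ref{rep}, $\rho(\Lambda_2)\neq\rho$.
So $\rho(\Lambda_1)=\rho$, and $Z\subset\overline W\cup\s{X}{sg}$.
Shrinking $W$ gives $Z=\s{X}{sg}\cup\{v\}$.
Taking $W$ with $Z\cap W=\{v\}$ then gives $\rho=\rho(\Lambda_v)$,
and $v\in BV(E)$.
\end{proof}

\begin{proposition}\label{aper}
For $x\in BV(E)\amalg\cM_\aper(E)$,
the ideal $P_x=I_{\rho_x}$ is the only ideal with pair $\rho_x$,
and it is prime.
It is primitive if $x\in BV(E)$,
or if $x=\overline{r(\Lambda_\lambda)}$ for some $\lambda\in\Omega$.
\end{proposition}

\begin{proof}
Suppose that $\rho_I=\rho_x=(X^0,Z)$ and $I\neq\tilde I$.
By Proposition~\ref{compare} and Lemma~\ref{hull}, $X^0_{\tilde I}\neq X^0$.
So Lemma~\ref{loop} provides a vertex $v$, and $X^0\in\cM_\per(E)$.
This leaves only the case $x\in BV(E)$.
Then the isolated point $v$ lies in $\Orb^+(x)$,
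so it is the range of a finite path in $\Lambda_{\rho_x}$,
contrary to Lemma~\ref{loop}.
Hence $I$ is gauge-invariant and equals $P_x$.

In particular $P_x=\ker\psi_x$ is primitive for $x\in BV(E)$.
Now let $x=X^0\in\cM_\aper(E)$.
For primeness it suffices to consider ideals with $I_1\cap I_2=P_x$.
Then $X^0=X^0_{I_1}\cup X^0_{I_2}$.
If both sets were proper subsets of $X^0$,
some $\Orb^+(v_0)$ with $v_0\in X^0$ would lie in neither,
contrary to their invariance.
So $X^0_{I_j}=X^0$ for some $j$.
Admissibility forces $\rho_{I_j}=\rho_x$, and hence $I_j=P_x$.

Finally, let $X^0=\overline{r(\Lambda_\lambda)}$.
If $\lambda$ is finite, replace it by
a path in $\Lambda_{\rho_x}$ with range $d(\lambda)$.
Then $\Lambda_\lambda\subset\Lambda_{\rho_x}$,
and $r(\Lambda_\lambda)$ is still dense in $X^0$.
So $\rho(\Lambda_\lambda)=\rho_x$, and $P_x=\ker\psi_\lambda$.
\end{proof}

It remains to treat $\cM_\per(E)$.
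Let $v\in\Per_n(E)$ and $l$ be as in Definition~\ref{defper},
and put $X^0=\overline{\Orb^+(v)}$ and $\rho=\rho_{X^0}$.
The vertex $v=r(l_1)$ is isolated in $X^0$.
Suppose that $r(l_k)$ is isolated in $X^0$.
Then $r^{-1}(r(l_k))\cap X^1$ is open in $X^1$,
and it meets the dense subset $d^{-1}(\Orb^+(v))$ only in $l_k$.
So it equals $\{l_k\}$, and $d(l_k)$ is isolated in $X^0$ too.
By induction this holds for all $k$.
Thus every $r(l_k)$ lies in $\s{X}{rg}$,
and $l^\infty$ is the only path in $\Lambda_\rho$ with range $v$.

Choose $g\in C_0(E^0)$ and bumps $\zeta_k$ whose restrictions to $X^0$ and $X^1$
are the characteristic functions of $\{v\}$ and $\{l_k\}$.
Let $p$ and $u$ be the images of $t^0(g)$ and $t^1(\zeta_1)\cdots t^1(\zeta_n)$
in $B=\cO(E)/I_\rho$.
For $w\in\T$, let $P_{v,w}$ be the preimage in $\cO(E)$
of the ideal of $B$ generated by $u-wp$.

\begin{proposition}\label{per}
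The prime ideals with pair $\rho$ are the ideals $P_{v,w}$ for $w\in\T$.
They are distinct, and $P_{v,z^n}=\ker(\psi_{l^\infty}\circ\beta_z)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{core}, the representations
$\psi_{\Lambda_\rho}\circ\beta_z$ are jointly faithful on $B$.
Each sends $p$ to the rank-one projection onto $\delta_{l^\infty}$.
So their matrix coefficient at $\delta_{l^\infty}$, as a function of $z$,
embeds $pBp$ in $C(\T)$.
The element $u$ lies in $pBp$ and goes to $z^n$.
A monomial of degree $j$ has as coefficient a multiple of $z^j$,
which is zero unless $n$ divides $j$.
Hence $pBp=C^*(u)$, and $u$ is a unitary of $pBp$ with spectrum $\T$.

Let $P$ be prime with $\rho_P=\rho$.
Then $Q=P/I_\rho$ does not contain $p$,
so $Q\cap pBp$ is a prime ideal of $pBp$.
It is therefore generated by $u-wp$ for some $w$.
An ideal contained in the ideal generated by $p$
is generated by its intersection with $pBp$.
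So $P=P_{v,w}$ will follow once we show that $P\subset J$,
where $J$ is the ideal generated by $I_\rho$ and $t^0(g)$.

Suppose that some $\lambda\in\Lambda_{\rho_J}\subset\Lambda_\rho$
has range outside $X^0_{\tilde P}$.
By Lemma~\ref{loop}, it passes through an isolated point $v'$ of $X^0$
which is the range of only one path in $\Lambda_\rho$.
Since $v'\in\Orb^+(v)$, that path passes through $v$.
This is impossible, because $v\notin X_J^0$.
Hence $X^0_J\subset X^0_{\tilde P}$.
Also $Z_J\subset Z_P=Z_{\tilde P}$,
so Proposition~\ref{compare} gives $P\subset\tilde P\subset J$.

Conversely, $\ker(\psi_{l^\infty}\circ\beta_z)$ is primitive with pair $\rho$.
Its image in $B$ contains $u-wp$ exactly when $w=z^n$.
So it equals $P_{v,z^n}$, and the ideals $P_{v,w}$ are distinct.
\end{proof}

Call $v,v'\in\Per(E)$ equivalent if $\Orb^+(v)=\Orb^+(v')$,
and let $[\Per(E)]$ be the set of classes $[v]$.
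Since $v$ is isolated in $\overline{\Orb^+(v)}$,
two points are equivalent exactly when they give the same maximal head.
In that case their paths $l^\infty$ are shifts of each other,
so by Proposition~\ref{per} we may write $P_{[v],w}=P_{v,w}$.

\begin{theorem}[{\cite[Theorems~11.14 and~12.1]{Ka3}}]\label{prime}
Every prime ideal of $\cO(E)$ occurs exactly once in the following list,
and every ideal in the list is prime:
\begin{enumerate}
\item $P_v$ for $v\in BV(E)$,
\item $P_{X^0}$ for $X^0\in\cM_\aper(E)$,
\item $P_{[v],w}$ for $[v]\in[\Per(E)]$ and $w\in\T$.
\end{enumerate}
Those in {\rm (i)} and {\rm (ii)} are gauge-invariant.
For $v\in\Per_n(E)$, the automorphism $\beta_z$ fixes $P_{[v],w}$
exactly when $z^n=1$.
Those in {\rm (i)} and {\rm (iii)} are primitive,
and so is $P_{X^0}$ whenever $X^0=\overline{r(\Lambda_\lambda)}$
for some $\lambda\in\Omega$.
\end{theorem}

\begin{proof}
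Combine Lemma~\ref{pair} with Propositions~\ref{aper} and~\ref{per},
noting that the pairs $\rho_v$ and $\rho_{X^0}$ are all different.
The definition of $P_{v,w}$ gives $\beta_z(P_{v,w})=P_{v,z^{-n}w}$.
\end{proof}

Since every ideal is an intersection of prime ideals,
we also recover \cite[Theorem~7.6]{Ka3}.

\begin{corollary}
All ideals of $\cO(E)$ are gauge-invariant
if and only if $\Per(E)=\emptyset$.
\end{corollary}

\end{document}
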